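\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\G{\boldsymbol G}
\newcommand\va{\boldsymbol a}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\Po{\mathrm{Po}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\one{\boldsymbol 1}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\bck[1]{\left\langle#1\right\rangle}

\begin{document}

\title{A short proof of the Belief Propagation equations\\ for replica symmetric random factor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

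\begin{abstract}
Coja-Oghlan and Perkins proved that the messages of a random factor graph approximately solve the Belief Propagation equations whenever two random spins are asymptotically independent. Their proof rests on a regularity lemma for probability measures. We give a short, self-contained proof from the Cauchy--Schwarz inequality and a telescoping product. It covers both Poisson and percolated regular factor graphs, and it bounds the error in terms of the square root of the mean two-point correlation. We also recover the Bethe formula for the free energy.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\subsection{Belief Propagation}
Belief Propagation describes the marginals of a spin system by local equations. These are exact on trees, and the cavity method predicts that they remain nearly true on sparse random graphs without long-range correlations~\cite{pnas,MM}. We begin by recalling the equations.

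Fix a finite set $\Omega$ of spins. A \emph{factor graph} $G$ has a finite set $V(G)$ of variable nodes and a finite set $F(G)$ of constraint nodes. A constraint node $a$ of arity $l$ is specified by an $l$-tuple of variable nodes and a weight function $\psi_a:\Omega^l\to(0,\infty)$. We write $\partial a$ for the set of variables in the tuple and regard $\psi_a$ as a function on $\Omega^{\partial a}$; this makes sense even if a variable is repeated. Let $\partial x=\partial_Gx=\{a:x\in\partial a\}$. The \emph{Gibbs measure} and the \emph{partition function} are
\[
\mu_G(\sigma)=\frac1{Z_G}\prod_{a\in F(G)}\psi_a(\sigma_{\partial a}),\qquad
Z_G=\sum_{\sigma\in\Omega^{V(G)}}\prod_{a\in F(G)}\psi_a(\sigma_{\partial a}).
\]
Marginals are indicated by subscripts, as in $\mu_{G,x}$ or $\mu_{G,\partial a}$. Throughout, $\norm{\,\cdot\,}$ is the $\ell_1$-norm, and $\cN(f)=f/\norm f$ is the probability distribution proportional to a positive function $f$.

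For $x\in\partial a$, the \emph{message} $\mu_{x\to a}$ is the Gibbs marginal of $x$ after $a$ has been deleted from $G$. The message $\mu_{a\to x}$ is the Gibbs marginal of $x$ after all of $\partial x\setminus a$ has been deleted. With
\[
w_{a\to x}(\omega)=\sum_{\tau\in\Omega^{\partial a}:\,\tau_x=\omega}\psi_a(\tau)\prod_{y\in\partial a\setminus x}\mu_{y\to a}(\tau_y),
\]
the \emph{Belief Propagation equations} state that $\mu_{x\to a}=\cN(\prod_{b\in\partial x\setminus a}\mu_{b\to x})$ and $\mu_{a\to x}=\cN(w_{a\to x})$. Their total error is
\[
R_G=\sum_{x\in V(G)}\sum_{a\in\partial x}\bigg(\Big\|\mu_{x\to a}-\cN\Big(\prod_{b\in\partial x\setminus a}\mu_{b\to x}\Big)\Big\|+\norm{\mu_{a\to x}-\cN(w_{a\to x})}\bigg).
\]
As in~\cite{CP}, the messages form a \emph{$\xi$-Belief Propagation fixed point} if $R_G<\xi|V(G)|$. The accompanying prediction for $\ln Z_G$ is the \emph{Bethe free energy}
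\[
\cB_G=\sum_{x}\ln z_x+\sum_{a}\ln z_a-\sum_{x}\sum_{a\in\partial x}\ln z_{x,a},
\]
where
\[
z_x=\sum_{\omega\in\Omega}\prod_{a\in\partial x}\mu_{a\to x}(\omega),\qquad
z_a=\sum_{\tau\in\Omega^{\partial a}}\psi_a(\tau)\prod_{x\in\partial a}\mu_{x\to a}(\tau_x),\qquad
z_{x,a}=\sum_{\omega\in\Omega}\mu_{x\to a}(\omega)\mu_{a\to x}(\omega).
\]

\subsection{Random factor graphs}
Fix $d>0$, an integer $k\geq2$ and a probability distribution $\rho$ on a finite set $\Psi$ of functions $\Omega^k\to(0,\infty)$. The \emph{Poisson factor graph} $\G_n$ has variable nodes $x_1,\ldots,x_n$ and $\Po(dn/k)$ independent constraint nodes. Each of these draws a weight function from $\rho$ and, independently, a uniformly random $k$-tuple of variables.

We measure the two-point correlations of a distribution $\mu$ on $\Omega^V$ by
\[
s(\mu)=\frac1{|V|^2}\sum_{x,y\in V}\norm{\mu_{x,y}-\mu_x\otimes\mu_y}.
\]
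Set $\eta_n=\Erw[s(\mu_{\G_n})]$. The model is \emph{replica symmetric} if
\begin{equation}\label{eqRS}
\lim_{n\to\infty}\eta_n=0.
\end{equation}
Krzakala, Montanari, Ricci-Tersenghi, Semerjian and Zdeborov\'a~\cite{pnas} predicted that this condition suffices for Belief Propagation. Coja-Oghlan and Perkins~\cite[Theorem~1.1]{CP} confirmed the prediction. We prove their theorem in the following quantitative form.

\begin{theorem}\label{Thm_BP}
We have $\Erw[R_{\G_n}]=O(n\sqrt{\eta_n}+1)$. In particular, under \eqref{eqRS} there is a sequence $\xi_n\to0$ such that, with probability tending to one, the messages of $\G_n$ form a $\xi_n$-Belief Propagation fixed point.
\end{theorem}

The same estimates give the two free energy formulas of~\cite[Corollaries~1.2 and~1.3]{CP}.

\begin{corollary}\label{Cor_Bethe}
Assume \eqref{eqRS}. If $\cB_{\G_n}/n\to B\in\mathbb R$ in probability, then $\Erw[\ln Z_{\G_n}]/n\to B$.
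\end{corollary}

The second formula uses marginals in place of messages. Write $h(p)$ for the entropy of a distribution $p$ and $\bck f_p$ for the mean of $f$ under $p$, and let
\[
\cB'_G=\sum_a\Big(h(\mu_{G,\partial a})+\bck{\ln\psi_a}_{\mu_{G,\partial a}}\Big)-\sum_x(|\partial x|-1)h(\mu_{G,x}).
\]

\begin{corollary}\label{Cor_Bethe2}
Assume \eqref{eqRS}. If $\cB'_{\G_n}/n\to B'\in\mathbb R$ in probability, then $\Erw[\ln Z_{\G_n}]/n\to B'$.
\end{corollary}

\subsection{Random regular models}
Now let $d$ be an integer. Following~\cite{CP}, we use the configuration model. Each of $x_1,\ldots,x_n$ has $d$ clones, a constraint node of arity $l$ has $l$ ordered slots, and the slots are assigned to clones by a uniformly random injection. The \emph{regular factor graph} $\G_n^{\mathrm{reg}}$ arises in this way from $\lfloor dn/k\rfloor$ constraint nodes of arity $k$, with weight functions drawn independently from $\rho$.

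For $0<\eps\leq1$ the \emph{percolated} factor graph $\G_n^\eps$ has $\Po(dn/k)$ constraint nodes with independent \emph{types} $(\psi,J)$. Here $\psi$ is drawn from $\rho$, and $J$ contains each element of $\{1,\ldots,k\}$ independently with probability $1-\eps$. A node of type $(\psi,J)$ has arity $|J|$, and its weight function is the uniform average of $\psi$ over the coordinates outside $J$. We condition on there being at most $dn$ slots and then apply the configuration model. Let $\eta_n^\eps=\Erw[s(\mu_{\G_n^\eps})]$. The next two statements recover \cite[Theorem~1.4 and Corollary~1.5]{CP}.

\begin{theorem}\label{Thm_reg}
For fixed $\eps$ we have $\Erw[R_{\G_n^\eps}]=O(n\sqrt{\eta_n^\eps}+1)$. In particular, if $\eta_n^\eps\to0$, then there is a sequence $\xi_n\to0$ such that, with probability tending to one, the messages of $\G_n^\eps$ form a $\xi_n$-Belief Propagation fixed point.
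\end{theorem}

\begin{corollary}\label{Cor_reg}
Suppose that $\eta_n^\eps\to0$ for all sufficiently small $\eps>0$, and let $B\in\mathbb R$ satisfy
\[
\lim_{\eps\searrow0}\limsup_{n\to\infty}\Erw\abs{\cB_{\G_n^\eps}/n-B}=0.
\]
Then $\Erw[\ln Z_{\G_n^{\mathrm{reg}}}]/n\to B$.
\end{corollary}

\subsection{Discussion and related work}
The proof in~\cite{CP} has to overcome two difficulties. First, \eqref{eqRS} concerns pairs of spins, while the equations involve many spins at once. Second, different messages are marginals of different factor graphs. The first difficulty is resolved there by the regularity lemma of Bapst and Coja-Oghlan~\cite{BC} and its corollaries. The second is resolved by a stability result \cite[Lemma~3.1]{CP}, whose proof uses regular partitions of both the variables and the configurations. These tools are then applied to the cavity left by a variable node.

In later work Coja-Oghlan and Perkins replaced regularity by pinning and the cut metric. In that framework, \cite[Proposition~2.5]{Bethe} passes from pairs to tuples with polynomial bounds, and \cite{Lattices} treats bounded changes of measure. Those papers also go beyond replica symmetry, which we do not.

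Here a single inequality, Lemma~\ref{Lemma_CS}, deals with both difficulties. If most pairs of spins are nearly uncorrelated, then most spins are nearly uncorrelated with \emph{any} given bounded function of the configuration. That function may contain a change of measure as well as the indicator of the values of other spins. No partition, pinning or cut metric is needed. We also simplify the cavity argument by resampling one constraint node rather than the whole neighborhood of a variable. The incoming messages are then exactly the marginals of a copy of $\G_n$. Hence \eqref{eqRS} never has to be transferred to a modified graph, and both equations follow from one telescoping product.

Several ingredients have precedents. The variance bound for linear statistics in the proof of Lemma~\ref{Lemma_CS} is essentially the one behind \cite[Lemma~2.9]{Bethe}. For sparse inference problems with a little side information, Montanari~\cite{Montanari} proved decorrelation of tuples and a Belief Propagation equation for the marginals, with error $O(n^{-1/2})$. He used an overlap argument from spin glass theory~\cite{Talagrand}. Treating the constraints at a variable one at a time is familiar from the recursions of Weitz~\cite{Weitz} and of Gamarnik and Katz~\cite{GK}. The identity \eqref{eqMecke} is an elementary case of the Mecke formula~\cite{LP}. For the free energy we use the Aizenman--Sims--Starr scheme~\cite{ASS}, as does~\cite{CP}, where the percolated model was introduced. The algebra relating $\cB$ to $\cB'$ is standard at exact fixed points~\cite[Chapter~14]{MM}.

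\subsection{Outline}
Section~\ref{Sec_pre} contains the correlation inequality, and Section~\ref{Sec_main} completes the proof of Theorem~\ref{Thm_BP}. The rest of Section~\ref{Sec_Poisson} derives the two corollaries. Section~\ref{Sec_reg} treats the regular models.

\section{Preliminaries}\label{Sec_pre}

Let $q=|\Omega|$ and fix $\kappa\geq1$ such that all functions in $\Psi$ take values in $[1/\kappa,\kappa]$. Every factor graph below has weights in this interval and arities at most $k$. Implied constants depend only on the parameters of the model. We write $G-a$ for $G$ without the constraint node $a$, and $G-x$ for $G$ without the variable node $x$ and the constraint nodes $\partial x$.

\begin{lemma}\label{Lemma_CS}
Let $\mu,\nu$ be probability distributions on $\Omega^V$ with $\nu\leq K\mu$ pointwise. If $y_1,\ldots,y_l\in V$ are independent and uniform, then
\[
\Erw\norm{\nu_{y_1,\ldots,y_l}-\mu_{y_1}\otimes\cdots\otimes\mu_{y_l}}\leq lq^lK\sqrt{s(\mu)}.
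\]
\end{lemma}
\begin{proof}
Put $\chi_{y,\omega}(\sigma)=\one\{\sigma_y=\omega\}-\mu_y(\omega)$. Given $g:\Omega^V\to[0,K]$, let $\theta_{y,\omega}\in\{\pm1\}$ be the sign of $\bck{g\chi_{y,\omega}}_\mu$ and let $Y=|V|^{-1}\sum_{y,\omega}\theta_{y,\omega}\chi_{y,\omega}$. Since $\bck{\chi_{y,\omega}\chi_{z,\omega'}}_\mu=\mu_{y,z}(\omega,\omega')-\mu_y(\omega)\mu_z(\omega')$, we have $\bck{Y^2}_\mu\leq s(\mu)$. By Cauchy--Schwarz,
\begin{equation}\label{eqCS}
\frac1{|V|}\sum_{y,\omega}\big|\bck{g\chi_{y,\omega}}_\mu\big|=\bck{gY}_\mu\leq K\sqrt{s(\mu)}.
\end{equation}
Now fix $y_1,\ldots,y_{l-1}$ and $\tau\in\Omega^{l-1}$, and take $g(\sigma)=\one\{(\sigma_{y_1},\ldots,\sigma_{y_{l-1}})=\tau\}\,\nu(\sigma)/\mu(\sigma)$, with $0/0=0$. Then
\[
\bck{g\chi_{y,\omega}}_\mu=\nu_{y_1,\ldots,y_{l-1},y}(\tau,\omega)-\nu_{y_1,\ldots,y_{l-1}}(\tau)\mu_y(\omega).
\]
Summing \eqref{eqCS} over $\tau$ thus gives $\Erw\norm{\nu_{y_1,\ldots,y_l}-\nu_{y_1,\ldots,y_{l-1}}\otimes\mu_{y_l}}\leq q^{l-1}K\sqrt{s(\mu)}$. The lemma follows by the triangle inequality and induction, starting from the trivial case $l=0$.
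\end{proof}

\begin{fact}\label{Fact_norm}
If $f,g:\Omega\to(0,\infty)$ satisfy $|\ln f-\ln g-c|\leq t$ for a constant $c$, then $\norm{\cN(f)-\cN(g)}\leq4t$.
\end{fact}
\begin{proof}
We have $\cN(g)\geq e^{-2t}\cN(f)$ pointwise, so $\norm{\cN(f)-\cN(g)}=2\norm{(\cN(f)-\cN(g))_+}\leq2(1-e^{-2t})\leq4t$.
\end{proof}

\section{Poisson factor graphs}\label{Sec_Poisson}

\subsection{Proof of Theorem~\ref{Thm_BP}}\label{Sec_main}
Let $G$ be any factor graph, and let $x\in V(G)$, $S\subseteq\partial x$ and $\omega\in\Omega$. Delete the constraint nodes $\partial x\setminus S$ and fix the spin of $x$ to be $\omega$. Denote the partition function of the resulting system by $Z_{x,S}(\omega)$ and its Gibbs measure on $\Omega^{V(G)}$ by $\nu^{x,S,\omega}$. Then
\begin{equation}\label{eqMessages}
Z_{x,\emptyset}(\omega)=Z_{G-x},\qquad\mu_{a\to x}=\cN(Z_{x,\{a\}}),\qquad\mu_{x\to a}=\cN(Z_{x,\partial x\setminus a}).
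\end{equation}
All errors will be expressed through
\[
\delta_G(a,x)=\max_{S\subseteq\partial x\setminus a,\ \omega\in\Omega}\Big\|\nu^{x,S,\omega}_{\partial a\setminus x}-\bigotimes_{y\in\partial a\setminus x}\mu_{y\to a}\Big\|\leq2,
\qquad
\Delta_G=\sum_x|\partial x|\sum_{a\in\partial x}\delta_G(a,x).
\]

\begin{lemma}\label{Lemma_det}
Every factor graph $G$ satisfies $R_G\leq8\kappa^2\Delta_G$.
\end{lemma}
\begin{proof}
Let $a\in\partial x\setminus S$, and view $\psi_a$ as a function on $\Omega^{\partial a\setminus x}$ by setting the spin of $x$ to $\omega$. Its mean under $\nu^{x,S,\omega}_{\partial a\setminus x}$ is $Z_{x,S\cup\{a\}}(\omega)/Z_{x,S}(\omega)$, and its mean under $\bigotimes_y\mu_{y\to a}$ is $w_{a\to x}(\omega)$. The two means are at least $1/\kappa$ and differ by at most $\kappa\delta_G(a,x)$. Hence
\begin{equation}\label{eqStep}
\abs{\ln\frac{Z_{x,S\cup\{a\}}(\omega)}{Z_{x,S}(\omega)}-\ln w_{a\to x}(\omega)}\leq\kappa^2\delta_G(a,x).
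\end{equation}
Building up a set $S\subseteq\partial x$ one element at a time, we obtain
\begin{equation}\label{eqTele}
\Big|\ln\frac{Z_{x,S}(\omega)}{Z_{G-x}}-\sum_{b\in S}\ln w_{b\to x}(\omega)\Big|\leq\kappa^2\sum_{b\in S}\delta_G(b,x).
\end{equation}
By \eqref{eqMessages} and Fact~\ref{Fact_norm}, the case $S=\{a\}$ gives $\norm{\mu_{a\to x}-\cN(w_{a\to x})}\leq4\kappa^2\delta_G(a,x)$. Next take $S=\partial x\setminus a$ and subtract the cases $S=\{b\}$ for $b\in\partial x\setminus a$. The terms $\ln w_{b\to x}$ cancel, and Fact~\ref{Fact_norm} gives
\[
\Big\|\mu_{x\to a}-\cN\Big(\prod_{b\in\partial x\setminus a}\mu_{b\to x}\Big)\Big\|\leq8\kappa^2\sum_{b\in\partial x\setminus a}\delta_G(b,x).
\]
Sum these two bounds over $x$ and $a\in\partial x$.
\end{proof}

It remains to estimate $\Delta_G$. For a factor graph $H$ and an additional constraint node $a$ put
\[
f(H,a)=\sum_{x\in\partial a}(|\partial_Hx|+1)\,\delta_{H+a}(a,x),\qquad\text{so that}\qquad\Delta_G=\sum_{a\in F(G)}f(G-a,a).
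\]

\begin{lemma}\label{Lemma_insert}
Let $H$ be a factor graph with $n$ variable nodes. Let $\va$ be a new constraint node with a given weight function of arity $l\leq k$ and with independent uniform neighbors $y_1,\ldots,y_l$. Then
\[
\Erw[f(H,\va)]=O\Big(\sqrt{s(\mu_H)}+\frac1n\Big)\cdot\frac1n\sum_{x\in V(H)}(2\kappa)^{2|\partial_Hx|}.
\]
\end{lemma}
\begin{proof}
Fix $j\leq l$, condition on $y_j=x$ and let $D=|\partial_Hx|$. In $H+\va$ we have $\mu_{y\to\va}=\mu_{H,y}$ by definition. The $q2^D$ measures $\nu^{x,S,\omega}$ with $S\subseteq\partial_Hx$ do not involve $\va$, so they do not depend on its other neighbors. Since $Z_H\leq q\kappa^DZ_{H-x}$ and $Z_{x,S}(\omega)\geq\kappa^{-|S|}Z_{H-x}$, each of them satisfies
\[
\frac{\nu^{x,S,\omega}(\sigma)}{\mu_H(\sigma)}=\frac{\one\{\sigma_x=\omega\}\,Z_H}{Z_{x,S}(\omega)\prod_{b\in\partial_Hx\setminus S}\psi_b(\sigma_{\partial b})}\leq q\kappa^{2D}.
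\]
Except with probability at most $k^2/(2n)$, the $y_i$ are distinct, and then $(y_i)_{i\neq j}$ enumerates $\partial\va\setminus x$. Bounding the maximum in the definition of $\delta$ by a sum and applying Lemma~\ref{Lemma_CS} to each term, we get
\[
\Erw[\delta_{H+\va}(\va,x)\mid y_j=x]\leq q2^D\cdot kq^k\cdot q\kappa^{2D}\sqrt{s(\mu_H)}+k^2/n.
\]
Multiply by $D+1\leq2^D$, average over $x$ and sum over $j$.
\end{proof}

Now let $\va$ be a random constraint node of the Poisson model, independent of $\G_n$. The constraint nodes of $\G_n$ are i.i.d., and $m\,\pr[\Po(\lambda)=m]=\lambda\,\pr[\Po(\lambda)=m-1]$. Therefore
\begin{equation}\label{eqMecke}
\Erw\sum_{a\in F(\G_n)}g(\G_n-a,a)=\frac{dn}k\,\Erw[g(\G_n,\va)]
\end{equation}
for any nonnegative or bounded $g$ that ignores the labels of the constraint nodes. Take $g=f$ and apply Lemma~\ref{Lemma_insert}. Each degree $|\partial_{\G_n}x|$ is Poisson with mean at most $d$, so $\Erw[(2\kappa)^{4|\partial_{\G_n}x|}]=O(1)$. Thus Cauchy--Schwarz yields
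\begin{equation}\label{eqDelta}
\Erw[\Delta_{\G_n}]=O(n\sqrt{\eta_n}+1).
\end{equation}
Together with Lemma~\ref{Lemma_det}, this proves the first assertion of Theorem~\ref{Thm_BP}. The second follows from Markov's inequality with $\xi_n=(\sqrt{\eta_n}+1/n)^{1/2}$.\qed

\subsection{Proof of Corollary~\ref{Cor_Bethe}}\label{Sec_Bethe}
We compare $\cB_G$ with the actual effect of deleting single nodes. Let
\[
\ell_x=\ln\frac{Z_G}{Z_{G-x}},\qquad\ell_a=\ln\frac{Z_G}{Z_{G-a}},\qquad\cA_G=\sum_x\ell_x-\sum_a(|\partial a|-1)\ell_a.
\]
Note that $|\ell_a|\leq\ln\kappa$.

\begin{lemma}\label{Lemma_B}
Every factor graph $G$ satisfies $\cB_G=\cA_G+O(\Delta_G)$.
\end{lemma}
\begin{proof}
Let $x\in\partial a$. We have
\[
z_a=\sum_\omega\mu_{x\to a}(\omega)w_{a\to x}(\omega),\qquad
e^{\ell_a}=\sum_\omega\mu_{x\to a}(\omega)\frac{Z_{x,\partial x}(\omega)}{Z_{x,\partial x\setminus a}(\omega)}.
\]
So \eqref{eqStep} shows that
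\begin{equation}\label{eqza}
\ln z_a=\ell_a+O(\delta_G(a,x)).
\end{equation}
If $\partial a=\emptyset$, then $\ln z_a=\ell_a$ exactly. By \eqref{eqTele} with $S=\{a\}$, there is a number $c_{x,a}$ such that $\ln\mu_{a\to x}(\omega)=\ln w_{a\to x}(\omega)-c_{x,a}+O(\delta_G(a,x))$ for all $\omega$. Insert this into the definitions of $z_{x,a}$ and $z_x$. Using \eqref{eqza} for the former and \eqref{eqTele} with $S=\partial x$ for the latter, we find
\[
\ln z_{x,a}=\ell_a-c_{x,a}+O(\delta_G(a,x)),\qquad
\ln z_x=\ell_x-\sum_{a\in\partial x}\big(c_{x,a}+O(\delta_G(a,x))\big).
\]
The numbers $c_{x,a}$ cancel in $\cB_G$, and the lemma follows.
\end{proof}

For $G=\G_n$ define $u_n=n^{-1}\Erw\sum_x\ell_x$ and $v_n=n^{-1}\Erw\sum_a(|\partial a|-1)\ell_a$. Then $v_n=O(1)$ and $\Erw[\cA_{\G_n}]/n=u_n-v_n$.

\begin{lemma}\label{Lemma_ASS}
We have $\Erw[\ln Z_{\G_{n-1}}]-\Erw[\ln Z_{\G_n-x_n}]=v_{n-1}+o(1)$.
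\end{lemma}
\begin{proof}
Let $\G(\lambda)$ have $n-1$ variable nodes and $\Po(\lambda)$ random constraint nodes, and let $\va$ be one more. Then $\G_n-x_n$ and $\G_{n-1}$ are distributed as $\G(\lambda_0)$ and $\G(\lambda_1)$, where
\[
\lambda_0=\frac{dn}k\Big(1-\frac1n\Big)^k,\qquad\lambda_1=\frac{d(n-1)}k=\lambda_0+\frac{d(k-1)}k+O(1/n).
\]
Differentiating the Poisson weights gives $\frac{\mathrm d}{\mathrm d\lambda}\Erw[\ln Z_{\G(\lambda)}]=\Erw[\ln(Z_{\G(\lambda)+\va}/Z_{\G(\lambda)})]$. The logarithm on the right is bounded. Moreover, $\Po(\lambda)$ is within total variation distance $o(1)$ of $\Po(\lambda_1)$, uniformly for $\lambda\in[\lambda_0,\lambda_1]$. Hence the difference in the lemma equals
\[
\frac{d(k-1)}k\,\Erw\Big[\ln\frac{Z_{\G_{n-1}+\va}}{Z_{\G_{n-1}}}\Big]+o(1).
\]
This is $v_{n-1}+o(1)$ by \eqref{eqMecke}, because $|\partial\va|=k$ with probability $1-O(1/n)$.
\end{proof}

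By symmetry $u_n=\Erw[\ln Z_{\G_n}]-\Erw[\ln Z_{\G_n-x_n}]$. So Lemma~\ref{Lemma_ASS} gives $\Erw[\ln Z_{\G_n}]-\Erw[\ln Z_{\G_{n-1}}]=u_n-v_{n-1}+o(1)$. Summing, and then using Lemma~\ref{Lemma_B}, \eqref{eqDelta} and \eqref{eqRS}, we obtain
\begin{equation}\label{eqCesaro}
\frac1n\Erw[\ln Z_{\G_n}]=\frac1n\sum_{j=1}^n(u_j-v_j)+o(1)=\frac1n\sum_{j=1}^n\frac{\Erw[\cB_{\G_j}]}j+o(1).
\end{equation}
Finally, $\mu_{a\to x}\geq1/(q\kappa^2)$ pointwise, whence $\cB_G=O(|V(G)|+|F(G)|)$. The variables $\cB_{\G_j}/j$ are therefore uniformly integrable. Their means converge to $B$, and \eqref{eqCesaro} completes the proof.\qed

\subsection{Proof of Corollary~\ref{Cor_Bethe2}}
Fix a factor graph $G$ and a constraint node $a$, and let $\pi=\cN(\psi_a\bigotimes_{x\in\partial a}\mu_{x\to a})$. Its marginals are $\pi_x=\mu_{x\to a}w_{a\to x}/z_a$. Consequently,
\begin{equation}\label{eqEntropy}
\begin{split}
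h(\pi)+\bck{\ln\psi_a}_\pi&=\ln z_a-\sum_{x\in\partial a}\bck{\ln\mu_{x\to a}}_{\pi_x}\\
&=(1-|\partial a|)\ln z_a+\sum_{x\in\partial a}\big(h(\pi_x)+\bck{\ln w_{a\to x}}_{\pi_x}\big).
\end{split}
\end{equation}
For $x\in\partial a$, the measure $\nu^{x,\partial x\setminus a,\omega}$ is $\mu_{G-a}$ conditioned on $\sigma_x=\omega$. Averaging over $\omega$ with weights $\mu_{x\to a}(\omega)$ shows that $\|\mu_{G-a,\partial a}-\bigotimes_{y\in\partial a}\mu_{y\to a}\|\leq\delta_G(a,x)$. As $\mu_{G,\partial a}=\cN(\psi_a\mu_{G-a,\partial a})$, it follows that $\norm{\mu_{G,\partial a}-\pi}\leq2\kappa^2\delta_G(a,x)$.

The function $t\ln t$ is $\frac12$-H\"older on $[0,1]$, while $\ln\psi_a$ and $\ln w_{a\to x}$ are bounded. So in the first and last expressions of \eqref{eqEntropy} we may replace $\pi$ by $\mu_{G,\partial a}$ and, by \eqref{eqza}, $\ln z_a$ by $\ell_a$, at a cost of $O(\sum_{x\in\partial a}\sqrt{\delta_G(a,x)})$. Now sum over $a$. By \eqref{eqTele} with $S=\partial x$,
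\[
\sum_{a\in\partial x}\bck{\ln w_{a\to x}}_{\mu_{G,x}}=\ell_x-h(\mu_{G,x})+O\Big(\sum_{a\in\partial x}\delta_G(a,x)\Big),
\]
and we arrive at
\[
\cB'_G=\cA_G+O\Big(\sum_a\sum_{x\in\partial a}\sqrt{\delta_G(a,x)}\Big)=\cA_G+O\big(\sqrt{|F(G)|\Delta_G}\big).
\]
Under \eqref{eqRS}, Lemma~\ref{Lemma_B}, \eqref{eqDelta} and Cauchy--Schwarz thus give $\Erw|\cB'_{\G_n}-\cB_{\G_n}|=o(n)$. Corollary~\ref{Cor_Bethe} now applies with $B=B'$.\qed

\section{Regular factor graphs}\label{Sec_reg}

Lemmas~\ref{Lemma_det}, \ref{Lemma_insert} and~\ref{Lemma_B} hold for arbitrary factor graphs. We need substitutes for \eqref{eqMecke} and Lemma~\ref{Lemma_ASS}.

\subsection{Proof of Theorem~\ref{Thm_reg}}
Let $\cE$ be the event that $\G_n^\eps$ has at most $(1-\eps/2)dn$ slots. Before conditioning, the number of slots is a Poisson sum of bounded i.i.d.\ terms with total mean $(1-\eps)dn$. By the Chernoff bound, $\cE$ fails with probability exponentially small in $n$.

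Let $\va$ be independent of $\G_n^\eps$, with a random type and with independent uniform neighbors, chosen regardless of their degrees. We claim that
\begin{equation}\label{eqMeckeReg}
\Erw\Big[\one_{\cE}\sum_{a\in F(\G_n^\eps)}f(\G_n^\eps-a,a)\Big]\leq\Big(\frac2\eps\Big)^k\frac{dn}k\,\Erw[f(\G_n^\eps,\va)].
\end{equation}
Indeed, given that there are $m$ constraint nodes $a_1,\ldots,a_m$, exchangeability lets us replace the sum by $mf(\G_n^\eps-a_m,a_m)$. Assign the slots in order, each to a uniformly random free clone. On $\cE$ at least $\eps dn/2$ clones are always free. So each slot of $a_m$ goes to any given variable with conditional probability at most $2/(\eps n)$, which is $2/\eps$ times the uniform probability. Also, on $\cE$ the first $m-1$ constraint nodes have at most $dn$ slots, and they are attached according to the configuration model. The identity $m\,\pr[\Po(\lambda)=m]=\lambda\,\pr[\Po(\lambda)=m-1]$ now gives \eqref{eqMeckeReg}, since the normalizing constant from the conditioning is the same on both sides.

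All variable degrees of $\G_n^\eps$ are at most $d$, so $\Delta_{\G_n^\eps}\leq2d^2n$ always. Hence \eqref{eqMeckeReg} and Lemma~\ref{Lemma_insert} imply
\begin{equation}\label{eqDeltaReg}
\Erw[\Delta_{\G_n^\eps}]=O(n\sqrt{\eta_n^\eps}+1).
\end{equation}
Lemma~\ref{Lemma_det} and Markov's inequality finish the proof.\qed

\subsection{Proof of Corollary~\ref{Cor_reg}}
Fix $\eps$ and define $u_n,v_n$ as in Section~\ref{Sec_Bethe}, now for $G=\G_n^\eps$.

\begin{lemma}\label{Lemma_ASSreg}
We have $\Erw[\ln Z_{\G^\eps_{n-1}}]-\Erw[\ln Z_{\G_n^\eps-x_n}]=v_{n-1}+o(1)$.
\end{lemma}
\begin{proof}
For each type $t$ of positive probability $p_t$, let $k_t$ be its arity, let $\alpha_t=dp_t/k$, and let $e_t$ be the corresponding unit vector. Let $X=(X_t)_t$ and $X'=(X'_t)_t$ count the constraint nodes of each type in $\G_n^\eps$ and $\G_{n-1}^\eps$. Put
\[
\varphi(M)=\Erw[\ln Z_{\G_{n-1}^\eps}\mid X'=M]
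\]
if $M$ is a possible value of $X'$, and $\varphi(M)=0$ otherwise. A uniformly random injection remains uniform when restricted to fewer slots. Hence $|\varphi(M+e_t)-\varphi(M)|\leq\ln\kappa$ whenever $M$ and $M+e_t$ are possible values. Further, $\varphi(M)=O(n+\norm M)$, and $\cE$ fails with exponentially small probability. Up to errors $o(1)$ we may therefore treat the increments of $\varphi$ as bounded, and $X$ and $X'$ as having independent Poisson entries with means $\alpha_tn$ and $\alpha_t(n-1)$.

Let $\gamma_t=\Erw[\varphi(X'+e_t)-\varphi(X')]=O(1)$. The expected sum of $\ell_a$ over the nodes of type $t$ in $\G_{n-1}^\eps$ is
\[
\Erw\big[X'_t(\varphi(X')-\varphi(X'-e_t))\big]=\alpha_t(n-1)\gamma_t+o(1).
\]
In expectation only $O(1)$ constraint nodes contain a variable twice. Thus
\begin{equation}\label{eqv}
v_{n-1}=\sum_t(k_t-1)\alpha_t\gamma_t+o(1).
\end{equation}
Any fixed translate of $X$ is within total variation distance $o(1)$ of $X'$. Telescoping, we see that for each fixed vector $r$ of nonnegative integers,
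\begin{equation}\label{eqLinear}
\Erw[\varphi(X)-\varphi(X-r)]=\sum_tr_t\gamma_t+o(1).
\end{equation}

Let $U$ count, by type, the constraint nodes of $\G_n^\eps$ adjacent to $x_n$. Given these nodes, the slots of all others are assigned uniformly to clones of $x_1,\ldots,x_{n-1}$. So $\Erw[\ln Z_{\G_n^\eps-x_n}]=\Erw[\varphi(X-U)]$. Let $U'$ count, by type, a random set that contains each constraint node of $\G_n^\eps$ independently with probability $1/n$. By Poisson thinning, $\Erw[\ln Z_{\G_{n-1}^\eps}]=\Erw[\varphi(X-U')]+o(1)$.

Since $X_t/n\to\alpha_t$ in probability, the conditional laws of $U$ and $U'$ given $X$ converge in probability to deterministic limits. For $U$, in the limit each of the $d$ clones of $x_n$ independently receives a node of type $t$ with probability $k_t\alpha_t/d$. For $U'$, the limit has independent $\Po(\alpha_t)$ entries. Both vectors have bounded second moments, so we may average \eqref{eqLinear} over these limiting laws. This gives
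\[
\Erw[\varphi(X)-\varphi(X-U)]=\sum_tk_t\alpha_t\gamma_t+o(1),\qquad
\Erw[\varphi(X)-\varphi(X-U')]=\sum_t\alpha_t\gamma_t+o(1).
\]
Subtract and compare with \eqref{eqv}.
\end{proof}

For small $\eps$, Lemma~\ref{Lemma_ASSreg} and \eqref{eqDeltaReg} show that \eqref{eqCesaro} holds for $\G_n^\eps$ as well. Therefore
\begin{equation}\label{eqLast}
\limsup_{n\to\infty}\abs{\Erw[\ln Z_{\G_n^\eps}]/n-B}\leq\limsup_{n\to\infty}\Erw\abs{\cB_{\G_n^\eps}/n-B}.
\end{equation}
To remove the percolation, take $\G_n^\eps$ and $\G_n^{\mathrm{reg}}$ independent. Let $m'$ be the minimum of $\lfloor dn/k\rfloor$ and the number of constraint nodes of arity $k$ in $\G_n^\eps$. In each graph keep only the first $m'$ constraint nodes of arity $k$. The two resulting graphs have the same distribution. Since $(1-\eps)^k\geq1-k\eps$, the expected number of nodes deleted from either graph is at most $\eps dn+o(n)$. Each deletion changes $\ln Z$ by at most $\ln\kappa$, so
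\[
\big|\Erw[\ln Z_{\G_n^{\mathrm{reg}}}]-\Erw[\ln Z_{\G_n^\eps}]\big|\leq2\eps dn\ln\kappa+o(n).
\]
Combine this with \eqref{eqLast} and let $\eps\searrow0$.\qed

\end{document}
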